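\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\pt}{\mathtt t}
\newcommand{\fC}{\mathfrak C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{The tensor second fundamental theorem by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Procesi's second fundamental theorem
for equivariant polynomial maps from tuples of $d\times d$ matrices to tensor
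powers of the matrix algebra. Both forms of the theorem are proved, with and
without the partial trace as a rule of deduction. The combinatorics of
multilinear identities is replaced by Euler's formula and by the formula for
the derivative of a determinant.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $V$ is a vector space of dimension $d\geq1$ and $M_d=\End(V)$. We
work over $\Q$; the proofs are the same over any field of characteristic $0$.
We fix a nonempty set $X$ of variables, finite or infinite.

The $GL(V)$--equivariant polynomial maps $M_d^X\to M_d^{\otimes n}$ are
described in \cite{P20} by a symbolic algebra
$\cT_n=T\langle X\rangle^{\otimes n}\ltimes\Q[S_n]$, built from words in $X$,
their traces and permutations. The \emph{second fundamental theorem} (SFT)
determines the ideals $I_d(n)\subset\cT_n$ of the expressions which vanish on
$d\times d$ matrices.

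Let $A_p=\sum_{\sigma\in S_p}\epsilon_\sigma\sigma$ be the antisymmetrizer, and
let $\sigma_j(x)$ be the $j$th elementary symmetric function of the
eigenvalues of $x$, written as a polynomial in the $\tr(x^i)$. For
$0\leq k\leq d+1$ and $p=d+1-k$, the \emph{tensor Cayley--Hamilton polynomial}
of degree $k$ is
\begin{equation}\label{CH}
\fC_{k,d}(x)=A_p\sum_{j+h_1+\dots+h_p=k}(-1)^j\sigma_j(x)\,
x^{h_1}\otimes\dots\otimes x^{h_p}\ \in\cT_p .
\end{equation}
Thus $\fC_{0,d}=A_{d+1}$, the element $\fC_{d,d}$ is the usual
Cayley--Hamilton polynomial, and $\fC_{d+1,d}=(-1)^{d+1}\sigma_{d+1}$. We
prove the following result, which consists of Theorems 3.8 and 3.18 of
\cite{P20}. The meaning of ``generated'' is recalled in Definition~\ref{Tideal}.

\begin{theorem*}[Procesi]
The sequence $\{I_d(n)\}$ is generated
\begin{enumerate}
\item as a $T$--ideal, by $\tr(1)-d$ and the $d+2$ elements $\fC_{k,d}(x)$;
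\item as a $T$--ideal with partial trace, by $\tr(1)-d$ and $A_{d+1}$.
\end{enumerate}
\end{theorem*}

In \cite{P20} one polarizes, encodes multilinear elements by permutations, and
proves (1) by an algorithm which repeatedly splits cycles. Statement (2) is
then derived from (1). We go in the opposite direction, by two observations.

First, the gradient of an identity is an identity with one more tensor factor
and of degree one less. Euler's formula recovers the identity from its
gradient by a partial trace. So (2) follows by induction on the degree.

Second, the partial trace of $\fC_{k,d}$ against a direction is, up to sign,
the derivative of $\fC_{k+1,d}$ in that direction. It follows that the ideals
generated by the values of the $\fC_{k,d}$ are already closed under partial
trace, and this gives (1).

The proof uses no encoding by permutations, no cycle decompositions and no
representation theory. No result of \cite{P20} is assumed. The induction
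starts from one classical fact, which we prove in \S\ref{classical}.

\subsection{Earlier work}

The cases $n=0,1$ are the theorem of Razmyslov \cite{R} and Procesi \cite{P76}
on trace identities. The principle of trading a matrix variable for a tensor
factor is basic, in multilinear form, to \cite{P76} and \cite{P20}. The formal
partial trace and the recursion \eqref{rec} below are from \cite{P20}. The
identities \eqref{CH} go back to Agaoka \cite{A}, as recorded by Itoh
\cite{I}, who uses them to describe the relations in one matrix variable.

Closest in spirit to statement (2) is the work of Derksen and Makam \cite{DM}
on wheeled PROPs, where contraction is one of the basic operations. They
classify the ideals of the initial wheeled PROP, and prove an embedding
theorem for the wheeled PROPs which satisfy the two relations in (2).
Partial traces of antisymmetrizers are used to derive Cayley--Hamilton and
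Newton identities in \cite{IOP}.

Our gradient combines the cyclic derivative of Rota, Sagan and Stein
\cite{RSS} with Voiculescu's free difference quotient \cite{V}. What we
believe to be new is its use in proving the SFT and, above all, the passage
from (2) to (1) by Lemmas \ref{jacobi} and \ref{closed}.

\subsection{The classical theory}\label{classical}

The group $S_n$ acts on $V^{\otimes n}$, with $\sigma$ moving the $i$th factor
to the place $\sigma(i)$. For $P\subset\{1,\dots,n\}$, let $S_P$ be the group
of permutations fixing all indices outside $P$, and set
$A_P=\sum_{\sigma\in S_P}\epsilon_\sigma\sigma$. If $|P|=d+1$ then $A_P$ acts
as zero, because $\bigwedge^{d+1}V=0$. The converse is classical, cf.\
\cite{W}. We give the straightening proof, for which see Baik and Rains
\cite[\S8]{BR}.

\begin{lemma}\label{zero}
If $f\in\Q[S_n]$ acts as zero on $V^{\otimes n}$, then $f$ is a linear
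combination of elements $\sigma A_P$ with $|P|=d+1$.
\end{lemma}

\begin{proof}
Order the permutations lexicographically by the words
$\sigma(1)\dots\sigma(n)$. If $h\neq1$ and $i$ is the first index moved by
$h$, then $h(i)>i$, and
\begin{equation}\label{lex}
\sigma h>\sigma\iff\sigma(h(i))>\sigma(i).
\end{equation}
Assume $f\neq0$. Let $\sigma$ be the largest permutation occurring in $f$, and
$c$ its coefficient. Let $\ell(i)$ be the greatest length of a decreasing
subsequence of $\sigma(1)\dots\sigma(n)$ ending at the place $i$. Then
$\sigma$ is increasing on each fibre of $\ell$.

Suppose that $\ell(i)\leq d$ for all $i$. Take a basis $e_1,\dots,e_d$ of $V$
and put $v=e_{\ell(1)}\otimes\dots\otimes e_{\ell(n)}$. A permutation sends
$v$ to the basis tensor $\sigma v$ exactly when it has the form $\sigma h$,
with $h$ preserving the fibres of $\ell$. For $h\neq1$ we have
$\sigma h>\sigma$ by \eqref{lex}, so $\sigma h$ does not occur in $f$. Hence
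$\sigma v$ has coefficient $c\neq0$ in $fv$, a contradiction.

Therefore $\sigma$ is decreasing on a set $P$ of $d+1$ places. By \eqref{lex}
the element $f-c\,\sigma A_P$ involves only permutations smaller than
$\sigma$. It acts as zero, and we conclude by induction.
\end{proof}

\section{Symbolic tensor polynomials}

\subsection{The algebras $\cT_n$}

Let $\cT_0$ be the commutative polynomial ring in the symbols $\tr(M)$, where
$M$ is a word in $X$ taken up to cyclic permutation. The empty word $1$ is
allowed. The free algebra with trace is
$T=T\langle X\rangle=\cT_0\otimes_\Q\Q\langle X\rangle$, with $\tr$ extended
$\cT_0$--linearly. Tensor powers of $T$ are taken over $\cT_0$. We write
$a^{(i)}$ for the tensor with $a$ in the $i$th place and $1$ elsewhere.

\begin{definition}
The algebra $\cT_n=T^{\otimes n}\ltimes\Q[S_n]$ is the skew group algebra with
commutation rule $\sigma a^{(i)}=a^{(\sigma(i))}\sigma$.
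\end{definition}

A basis of $\cT_n$ is given by the \emph{monomials}
$c\,\sigma\,(M_1\otimes\dots\otimes M_n)$, where the $M_i$ are words and $c$
is a product of traces of words. The \emph{degree} of a monomial is the total
number of its letters, including those in $c$. We view $\cT_{n-1}$ inside
$\cT_n$ by $f\mapsto f\otimes1$. It commutes with all the elements $b^{(n)}$.

A map $\xi:X\to M_d$ gives an \emph{evaluation} homomorphism $f\mapsto f(\xi)$
from $\cT_n$ to $M_d^{\otimes n}=\End(V^{\otimes n})$. Under it $\tr$ becomes
the usual trace, so $\tr(1)$ becomes $d$. The ideal $I_d(n)$ of
\emph{identities} is the intersection of the kernels of all evaluations.
Replacing $\xi$ by $s\xi$, $s\in\Q$, shows that $I_d(n)$ is spanned by
homogeneous elements.

\subsection{The partial trace}

Each element of $S_n$ is uniquely of the form $\rho$ or $\rho\,(i,n)$, with
$\rho\in S_{n-1}$ and $i<n$.

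\begin{definition}
For $n\geq1$ the \emph{partial trace} $\pt:\cT_n\to\cT_{n-1}$ is the
$\cT_0$--linear map given by\footnote{The order $a_na_i$ is that of
\cite[Lemma 3.10]{P20}, and is the one valid for matrices. It is printed in
reverse in Proposition 3.11 there.}
\begin{align}
\pt\bigl(\rho\,(a_1\otimes\dots\otimes a_n)\bigr)
&=\tr(a_n)\,\rho\,(a_1\otimes\dots\otimes a_{n-1}),\label{t1}\\
\pt\bigl(\rho\,(i,n)(a_1\otimes\dots\otimes a_n)\bigr)
&=\rho\,(a_1\otimes\dots\otimes a_na_i\otimes\dots\otimes a_{n-1}),\label{t2}
\end{align}
where $a_na_i$ stands in the $i$th place.
\end{definition}

It obeys the usual rules.

\begin{lemma}\label{rules}
For $f\in\cT_n$, $u,v\in\cT_{n-1}$ and $b\in T$ we have
\begin{equation}\label{bimod}
\pt(ufv)=u\,\pt(f)\,v,\qquad \pt(b^{(n)}f)=\pt(fb^{(n)}).
\end{equation}
Every evaluation carries $\pt$ to the usual trace over the last factor,
$\tr_n:M_d^{\otimes n}\to M_d^{\otimes n-1}$.
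\end{lemma}

\begin{proof}
Take $f$ as in \eqref{t1} or \eqref{t2}. These formulas visibly commute with
left multiplication by $S_{n-1}$ and with right multiplication by $b^{(j)}$,
$j<n$. They also commute with conjugation by $S_{n-1}$, which only renumbers
the places. To treat left multiplication by $b^{(j)}$, $j<n$, we may move it
past $\rho$ and assume $\rho=1$. It then replaces $a_j$ by $ba_j$, except when
$j=i$ in \eqref{t2}. In that case $b^{(i)}(i,n)=(i,n)b^{(n)}$, so $a_na_i$
becomes $ba_na_i$, as required. This proves the first rule.

The second rule reads $\tr(ba_n)=\tr(a_nb)$ in case \eqref{t1}. In case
\eqref{t2} both sides replace $a_na_i$ by $a_nba_i$.

Finally, $\cT_n$ is generated as a $\cT_{n-1}$--bimodule by the elements
$b^{(n)}$ and $(i,n)$, whose partial traces are $\tr(b)$ and $1$. The map
$\tr_n$ is also a bimodule map and takes the same values, since in terms of
matrix units $(i,n)=\sum_{q,r}e_{qr}^{(i)}e_{rq}^{(n)}$.
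\end{proof}

\subsection{The gradient}

\begin{lemma}\label{euler}
Let $f\in\cT_n$ be homogeneous of degree $k\geq1$. There are elements
$\partial_xf\in\cT_{n+1}$, $x\in X$, homogeneous of degree $k-1$ and almost
all zero, such that
\begin{equation}\label{eul}
k\,f=\sum_{x\in X}\pt\bigl(\partial_xf\cdot x^{(n+1)}\bigr).
\end{equation}
If $f\in I_d(n)$, then $\partial_xf\in I_d(n+1)$ for every $x$.
\end{lemma}

\begin{proof}
Mark one occurrence of $x$ in a monomial of $f$. The monomial then reads
$u\,x^{(i)}v$ or $u\,\tr(Mx)$, with $u,v\in\cT_n$ and $M$ a word. Put,
respectively,
\[
g=u\,(i,n+1)\,v\qquad\text{or}\qquad g=u\,M^{(n+1)} .
\]
By \eqref{t1}, \eqref{t2} and \eqref{bimod}, the element $\pt(g\,b^{(n+1)})$
equals $u\,b^{(i)}v$ or $u\,\tr(Mb)$. This is the given monomial with $b$
written in place of the marked letter.

Define $\partial_xf$ as the sum of the elements $g$ over all occurrences of
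$x$ in all monomials of $f$, each with the coefficient of its monomial. On the
right of \eqref{eul} every monomial is then recovered once for each of its $k$
letters. This proves \eqref{eul}.

The same computation holds for matrices. Given an evaluation $\xi$ and
$\beta\in M_d$, let $\xi_s$ be obtained from $\xi$ by adding $s\beta$ to
$\xi(x)$. Leibniz's rule gives
\[
\frac{d}{ds}\Big|_{s=0}f(\xi_s)
=\tr_{n+1}\bigl((\partial_xf)(\xi)\cdot\beta^{(n+1)}\bigr).
\]
If $f$ is an identity, the left side is zero. Write
$(\partial_xf)(\xi)=\sum_{q,r}H_{qr}\otimes e_{qr}$. Taking $\beta=e_{rq}$ we
get $H_{qr}=0$, so $\partial_xf$ is an identity.
\end{proof}

\begin{example}
For $d=2$, two gradients lead from the Cayley--Hamilton polynomial to the
antisymmetrizer:
\begin{gather*}
\fC_{2,2}=x^2-\tr(x)x+\tfrac12\bigl(\tr(x)^2-\tr(x^2)\bigr),\\
\partial_x\fC_{2,2}=-\bigl(1-(1,2)\bigr)\bigl(x^{(1)}+x^{(2)}-\tr(x)\bigr)
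=-\fC_{1,2},\\
\partial_x\fC_{1,2}=\bigl(1-(1,2)\bigr)\bigl((1,3)+(2,3)-1\bigr)=-A_3 .
\end{gather*}
\end{example}

\section{The second fundamental theorem}

\subsection{The basic relations}

Let $z$ be a central indeterminate. For $a\in T$ consider the formal series
\[
R(a)=(1-za)^{-1},\qquad
\Delta(a)=\exp\Bigl(-\sum_{j\geq1}\frac{\tr(a^j)}{j}z^j\Bigr)
=\sum_{j\geq0}(-1)^j\sigma_j(a)z^j .
\]
The last equality is the definition of the $\sigma_j$. For
$P\subset\{1,\dots,n\}$ with $|P|\leq d+1$, put
\[
G_P(a)=\Delta(a)\,A_P\prod_{i\in P}R(a)^{(i)},\qquad
C_P(a)=\text{the coefficient of $z^{d+1-|P|}$ in }G_P(a).
\]
For $P=\{1,\dots,d+1-k\}$ this gives $C_P(a)=\fC_{k,d}(a)$, by \eqref{CH}. In
general $C_P(a)$ is the same expression written in the places $P$. From the
definition,
\begin{equation}\label{sym}
\sigma\,C_P(a)=C_{\sigma P}(a)\,\sigma\quad(\sigma\in S_n),\qquad
\gamma\,C_P(a)=\epsilon_\gamma C_P(a)\quad(\gamma\in S_P).
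\end{equation}

\begin{lemma}\label{jacobi}
Suppose that $n\in P$ and let $Q=P\setminus\{n\}$. For all $a,b\in T$,
\begin{equation}\label{jac}
\pt\bigl(C_P(a)\,b^{(n)}\bigr)=-\frac{d}{ds}\Big|_{s=0}C_Q(a+sb).
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R(a)$ and $\Delta=\Delta(a)$. Since
$A_P=A_Q\bigl(1-\sum_{i\in Q}(i,n)\bigr)$, Formulas \eqref{t1} and \eqref{t2}
give
\[
\pt\bigl(G_P(a)\,b^{(n)}\bigr)=\Delta\,A_Q\Bigl(\tr(Rb)\prod_{j\in Q}R^{(j)}
-\sum_{i\in Q}(RbR)^{(i)}\prod_{j\in Q\setminus\{i\}}R^{(j)}\Bigr).
\]
At $s=0$ the derivative of $R(a+sb)$ is $zRbR$. The derivative of
$\tr((a+sb)^j)$ is $j\tr(a^{j-1}b)$, so that of $\Delta(a+sb)$ is
$-z\tr(Rb)\Delta$. By Leibniz's rule the derivative of $G_Q(a+sb)$ is
therefore $-z$ times the displayed expression. Now compare the coefficients of
$z^{d+1-|Q|}$.
\end{proof}

Take $a=b=x$ and $P=\{1,\dots,d+1-k\}$. As $\fC_{k+1,d}$ is homogeneous of
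degree $k+1$, we obtain
\begin{equation}\label{rec}
\pt\bigl(\fC_{k,d}(x)\,x^{(d+1-k)}\bigr)=-(k+1)\,\fC_{k+1,d}(x),
\qquad 0\leq k\leq d .
\end{equation}
Since $\fC_{0,d}=A_{d+1}$ is an identity, Lemma \ref{rules} shows that
\emph{all the $\fC_{k,d}(x)$ are identities}.

\begin{remark}
For $k=d$, Formula \eqref{rec} says that
$\sum_{j=0}^d(-1)^j\sigma_j(x)\tr(x^{d+1-j})$ equals
$-(d+1)\fC_{d+1,d}(x)$. So it makes no difference which of these two elements
is taken as the last basic relation.
\end{remark}

\subsection{$T$--ideals}

The next definition combines Definitions 3.6 and 3.17 of \cite{P20}.

\begin{definition}\label{Tideal}
A \emph{$T$--ideal} is a sequence of two-sided ideals $J(n)\subset\cT_n$,
$n\geq0$, which is stable under the substitutions $X\to T$ and satisfies
\[
J(m)\otimes\cT_n+\cT_m\otimes J(n)\subset J(m+n).
\]
It is a \emph{$T$--ideal with partial trace} if moreover
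$\pt(J(n+1))\subset J(n)$ for all $n$. In either sense, the $T$--ideal
\emph{generated} by a set is the smallest one containing it.
\end{definition}

The sequence $\{I_d(n)\}$ is a $T$--ideal with partial trace. Indeed, a
substitution followed by an evaluation is an evaluation, and evaluations
respect tensor products and partial traces.

\subsection{Deduction from the antisymmetrizer}

\begin{theorem}\label{SFT2}
Let $J(n)\subset\cT_n$, $n\geq0$, be two-sided ideals such that
\[
J(n)\subset J(n+1),\quad \pt(J(n+1))\subset J(n),\quad
\tr(1)-d\in J(0),\quad A_{d+1}\in J(d+1).
\]
Then $I_d(n)\subset J(n)$ for all $n$. In particular $\{I_d(n)\}$ is
generated, as a $T$--ideal with partial trace, by $\tr(1)-d$ and $A_{d+1}$.
\end{theorem}

\begin{proof}
Let $f\in I_d(n)$ be homogeneous of degree $k$. We prove that $f\in J(n)$ by
induction on $k$, for all $n$ at once.

If $k=0$, then $f$ is a combination of permutations with coefficients in
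$\Q[\tr(1)]$. Since $\tr(1)-d$ lies in both $I_d(n)$ and $J(n)$, we may assume
$f\in\Q[S_n]$. By Lemma \ref{zero}, $f$ is a combination of elements
$\sigma A_P$ with $|P|=d+1$. Each $A_P$ is conjugate under $S_n$ to $A_{d+1}$,
so $f\in J(n)$.

If $k\geq1$, the $\partial_xf$ are identities of degree $k-1$ by
Lemma~\ref{euler}. By induction they lie in $J(n+1)$, and then \eqref{eul}
gives $f\in J(n)$.
\end{proof}

\subsection{Deduction without the partial trace}

Let $L(n)$ be the two-sided ideal of $\cT_n$ generated by $\tr(1)-d$ and by
the elements $C_P(a)$, with $a\in T$, $P\subset\{1,\dots,n\}$ and
$|P|\leq d+1$.

\begin{lemma}\label{closed}
For $n\geq1$ we have $\pt(L(n))\subset L(n-1)$.
\end{lemma}

\begin{proof}
The map $\pt$ sends multiples of $\tr(1)-d$ to multiples of $\tr(1)-d$. By
\eqref{sym}, $L(n)$ is spanned by such multiples and by the elements
$u\,\sigma\,C_P(a)\,v$, where $\sigma\in S_n$ and $u,v\in T^{\otimes n}$ are
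decomposable tensors. By \eqref{bimod} we can take the first $n-1$ factors of
$u$ and of $v$ outside $\pt$, and move the last factor of $u$ to the right. It
is thus enough to show that $\pt(f)\in L(n-1)$ for
\[
f=\sigma\,C_P(a)\,b^{(n)},\qquad b\in T .
\]

If $n\notin P$, then $C_P(a)\in L(n-1)$ and
$\pt(f)=\pt(\sigma b^{(n)})\,C_P(a)$.

If $n\notin\sigma P$, then $C_{\sigma P}(a)\in L(n-1)$ and
$\pt(f)=C_{\sigma P}(a)\,\pt(\sigma b^{(n)})$.

Otherwise both $n$ and $\sigma^{-1}(n)$ lie in $P$. Choose $\gamma\in S_P$
with $\gamma(n)=\sigma^{-1}(n)$. Then $\rho=\sigma\gamma$ lies in $S_{n-1}$,
and $f=\epsilon_\gamma\,\rho\,C_P(a)\,b^{(n)}$ by \eqref{sym}. With
$Q=P\setminus\{n\}$, Lemma \ref{jacobi} gives
\[
\pt(f)=-\epsilon_\gamma\,\rho\;\frac{d}{ds}\Big|_{s=0}C_Q(a+sb).
\]
The polynomial $s\mapsto C_Q(a+sb)$ takes values in $L(n-1)$ for all
$s\in\Q$. Hence all its coefficients lie in $L(n-1)$, and so does $\pt(f)$.
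\end{proof}

\begin{theorem}\label{SFT1}
We have $I_d(n)=L(n)$ for all $n$. The sequence $\{I_d(n)\}$ is generated, as
a $T$--ideal, by $\tr(1)-d$ and the elements $\fC_{k,d}(x)$,
$0\leq k\leq d+1$.
\end{theorem}

\begin{proof}
Let $\{J(n)\}$ be the $T$--ideal generated by these elements. They are
identities, so $J(n)\subset I_d(n)$. Each $C_P(a)$ is obtained from some
$\fC_{k,d}(x)$ by substituting $a$ for $x$, tensoring with $1$ and conjugating
by a permutation. So $L(n)\subset J(n)$.

Finally $L(n)\subset L(n+1)$, $\tr(1)-d\in L(0)$ and $A_{d+1}\in L(d+1)$ by
definition. By Lemma \ref{closed}, Theorem \ref{SFT2} applies to $\{L(n)\}$
and gives $I_d(n)\subset L(n)$.
\end{proof}

Theorems \ref{SFT1} and \ref{SFT2} are statements (1) and (2) of the
Introduction.

\bigskip
\noindent\textbf{Comments.}\quad
1) Theorem \ref{SFT2} does not assume stability under substitutions. Once the
partial trace is admitted, substitution is a superfluous rule of deduction.

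\smallskip\noindent
2) No auxiliary variables were introduced, so both theorems hold as stated for
a finite set $X$, even for a single variable. For $n=0,1$, Theorem \ref{SFT1}
gives the Razmyslov--Procesi theorem, which was not used in the proof.

\smallskip\noindent
3) Characteristic $0$ is used in dividing by $k$ in \eqref{eul} and by $k+1$
in \eqref{rec}, and in the definition of $\Delta$. We make no claim in
positive characteristic.

\end{document}
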